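# Shepherdson's theorem for open induction with exponentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that open induction with $2^x$ is exactly the theory of exponential integer parts of models of $\mathrm{Th}(\mathbb R,2^x)$, and that it is finitely axiomatized over $\mathsf{IOpen}$. It is universally conservative over $\mathsf{IOpen}$ and has a computable nonstandard model. For the power function $x^y$, we show that open induction implies the open least number principle. We also replace Kovalyov's Khovanskii scheme by a strictly weaker one-variable hypothesis.

## 1. Introduction

Let $M$ be a discretely ordered ring. We say that $M$ satisfies an arithmetical theory if its nonnegative part $M^+$ does. It is a *$\mathbb Z$-ring* if it has division with remainder by every standard $n\ge1$. It is an *integer part* of an ordered field $K\supseteq M$ if every $x\in K$ has a floor $\lfloor x\rfloor\in M$. Shepherdson [S] proved that $M$ satisfies open induction, $\mathsf{IOpen}$, iff it is an integer part of a real closed field. That field can be taken to be the real closure of $\operatorname{Frac}M$.

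An *exponential field* is an ordered field $K$ with an isomorphism $\exp:(K,+,<)\to(K^{>0},\cdot,<)$. An integer part $M$ is *exponential* if $M^+$ is closed under $\exp$. It is an *$x^y$-integer part* if $M^{>0}$ is closed under $x^y=\exp(y\log x)$. We put $0^0=1$ and $0^y=0$ for $y>0$.

The theory $\mathsf{IOpen}(\exp)$ has a function symbol, which we write $E$, the axioms $E(0)=1$ and $E(x+1)=2E(x)$, and open induction in the expanded language. The theory $\mathsf{IOpen}(x^y)$ is defined likewise from $x^0=1$ and $x^{y+1}=x^y\cdot x$. Replacing induction by the least number principle gives $\mathsf{LOpen}(\exp)$ and $\mathsf{LOpen}(x^y)$. We also use the axioms

- **(Exp)** $E(1)=2$, $\ E(x+y)=E(x)E(y)$, $\ E(x)>x$;
- **(Log)** $x>0\to\exists y\,(E(y)\le x<E(y+1))$.

We use the following theories of exponential fields.

- $T_{\exp}=\mathrm{Th}(\mathbb R,e^x)$.
- $T_2$, due to Dahn and Wolter [DW], says that $\exp x\ge S_n(x):=\sum_{i\le n}x^i/i!$ for every odd $n$.
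- $\mathsf{KTB}\subseteq T_{\exp}$, from [K1], says that each existentially definable subset of the field is a finite union of points and intervals, with Khovanskii's bound on their number.
- $\mathsf{IVT}$ is the following scheme. Let $f(x)$ be built from $x$ and constants by $+,-,\cdot,\exp,\log$, with all arguments of $\log$ positive on $[a,b]$. If $f(a)f(b)<0$, then $f$ has a zero in $[a,b]$.

### Previous results

Improving on Boughattas and Ressayre [BR], Kovalyov [K1, 3.1, 3.8, 3.9] proved two sufficient conditions.

- If an exponential field satisfies $\exp(1)=2$ and the extreme value theorem for all exponential terms, then its exponential integer parts satisfy $\mathsf{LOpen}(\exp)$.
- The $x^y$-integer parts of models of $\mathsf{KTB}$ satisfy $\mathsf{LOpen}(x^y)$.

He left open both converses, and whether induction implies the least number principle in either language. He obtained equivalences for two fragments of $\mathsf{IOpen}(x^y)$ with induction only in the ring language. They correspond to real closed exponential fields satisfying $\exp x\ge1+x$ [K1, Theorem 4.26], and to those satisfying $T_2$ [K3, Theorem 4.1].

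Jeřábek [J, Theorem 3.2] showed that $\mathsf{IOpen}+$(Exp)$+$(Log) is the theory of exponential integer parts of real closed exponential fields with $\exp(1)=2$ and $\exp x>x$. He asked whether it is $\forall$-conservative over $\mathsf{IOpen}$. Kovalyov [K2] recently proved this with (Log) omitted, and left the question itself open.

### New results

**Theorem A.** *For a discretely ordered ring $M$ and $E:M^+\to M^+$, the following are equivalent.*

1. *$(M,E)\models\mathsf{IOpen}(\exp)$.*
2. *$(M,E)\models\mathsf{LOpen}(\exp)$.*
3. *$M$ is an integer part of a real closed field, and $E$ satisfies (Exp) and (Log).*
4. *Some elementary extension of $(M,E)$ is an exponential integer part of a model of $\mathrm{Th}(\mathbb R,2^x)$.*

So an exponential integer part of a field with $\exp(1)=2$ satisfies $\mathsf{IOpen}(\exp)$ if and only if it satisfies $\mathsf{IOpen}$ and the field satisfies $\exp x>x$. This replaces [K1, Theorem 3.1] by an exact criterion with no analytic hypothesis.

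**Theorem B.** *Every $\mathbb Z$-ring embeds in a model of $\mathsf{IOpen}(\exp)$. If it carries a function $E$ satisfying (Exp), the embedding can be chosen to preserve $E$.*

Thus $\mathsf{IOpen}(\exp)$ is $\forall$-conservative over the theory of $\mathbb Z$-rings and, in the language with $E$, over that theory plus (Exp). This answers the questions of Jeřábek and Wilkie recorded as [K1, Questions 6.3 and 6.4].

Let $\mathcal L$ be the language of ordered rings together with $^{-1},\exp,\log$, where $0^{-1}=0$ and $\log x=0$ for $x\le0$.

**Theorem C.**

1. *In every model of $T_2$, an open $\mathcal L$-formula in one variable, with parameters, defines a finite union of convex sets.*
2. *$\mathsf{IOpen}(x^y)$ and $\mathsf{LOpen}(x^y)$ are equivalent.*
3. *Every $x^y$-integer part of a model of $T_2+\mathsf{IVT}$ satisfies $\mathsf{LOpen}(x^y)$.*

Part 3 contains [K1, Theorem 3.8], by Lemma 5.4. Theorem E shows that it is strictly stronger.

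**Theorem D.**

1. *$\mathsf{IOpen}(\exp)$ has a computable nonstandard model which is not an integer part of any exponential field.*
2. *Some model of $T_{\exp}$ has a computable nonstandard $x^y$-integer part iff $T_{\exp}$ is decidable. In particular, Schanuel's conjecture implies that $\mathsf{IOpen}(x^y)$ has a computable nonstandard model.*

By part 1, Tennenbaum's theorem fails for $\mathsf{IOpen}(\exp)$ [K1, Question 6.6], and the elementary extension in Theorem A is necessary. It also follows that exponential integer parts do not form an elementary class in the language with $2^x$, as Jeřábek conjectured (see [K1, §6]). Part 2 parallels a result of [BR] on recursive axiomatizability.

**Theorem E.** *Some model of $T_2+\mathsf{IVT}$ has an $x^y$-integer part which is not elementarily equivalent to an $x^y$-integer part of any model of $\mathsf{KTB}$.*

Theorems D(1) and E answer both halves of [K1, Question 6.1] negatively. For $\mathsf{IOpen}(x^y)$, we do not obtain an exact field-theoretic criterion or an unconditional computable nonstandard model.

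## 2. Notation and quoted results

In an ordered field, $O$ is the ring of finite elements, $\mathfrak o$ is the ideal of infinitesimals, and $\operatorname{st}:O\to\mathbb R$ is the standard part map. We write $a\preceq b$ if $a\in Ob$, and $a\asymp b$ if $a\preceq b\preceq a$.

For a multiplicative ordered abelian group $G$, the Hahn field $k((G))$ consists of the series with reverse well-ordered support. Monomials $g>1$ are infinite. The part of $f$ supported on $G^{>1}$ is $f_{>1}$.

Let $T_{\rm an}$ be the theory of the real field with all restricted analytic functions, including constants. Let $T_e=\mathrm{Th}(\mathbb R,e^x|_{[0,1]})$. In a model of either theory, the restricted exponential extends to an ordered group isomorphism $r\mapsto e^r$ from $O$ onto $\{u>0:u\asymp1\}$.

**(Q1)** [W2] $T_{\exp}$ is model complete and o-minimal.

**(Q2)** [DMM] $T_{\rm an}$ is o-minimal. For divisible $G$, the field $\mathbb R((G))$ is a model of $T_{\rm an}$, with analytic functions evaluated by Taylor expansion. In a model of $T_{\rm an}$, every real closed subfield closed under the restricted analytic functions is an elementary substructure.

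**(Q3)** [Re; DMM, §4] An exponential field whose restricted exponential satisfies $T_e$, and which satisfies $x>n^2\to\exp x>x^n$ for all $n\ge1$, is a model of $T_{\exp}$.

In (Q3) it suffices to check $\exp x>x$ for positive infinite $x$. For finite $x$ the growth scheme follows from $T_e$. For positive infinite $x$,
$$\exp x=\exp\bigl(\tfrac x{n+1}\bigr)^{n+1}>\bigl(\tfrac x{n+1}\bigr)^{n+1}>x^n.\tag{1}$$

**(Q4)** [W1] Every $\mathbb Z$-ring embeds in a model of $\mathsf{IOpen}$.

Other quoted results are stated where they are used.

## 3. Proof of Theorem A

The implication 2⇒1 is standard.

**1⇒3.** Shepherdson's theorem gives the first assertion, and open induction gives (Exp). For $x>0$, the formula $E(y)\le x$ holds at $y=0$ and fails at $y=x$. Induction on $y$ therefore gives (Log).

**4⇒2.** By (Q1), an open formula defines a finite union of points and intervals in the field. The endpoints have floors. So the trace of this set on the nonnegative part of the integer part is empty or has a least element. The least number principle then passes to the elementary substructure $(M,E)$.

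**3⇒4.** We use the gluing construction of [J, Theorem 3.2], applied to a model of $T_{\rm an}$ so that (Q3) becomes available.

Let $M$ be an integer part of the real closed field $R$, and put $E(-m)=1/E(m)$. The elementary diagram of $(R,M,E)$ and $T_{\rm an}$ share only the language of ordered rings. Both contain the complete theory of real closed fields. By Robinson's joint consistency theorem, there is $(R^*,M^*,E^*)\succeq(R,M,E)$ such that $R^*$ expands to a model of $T_{\rm an}$. Define
$$2^{m+r}=E^*(m)\,e^{r\ln2}\qquad(m\in M^*,\ r\in O).$$
We have $R^*=M^*+O$ and $M^*\cap O=\mathbb Z$, and $E^*(n)=e^{n\ln2}$ for $n\in\mathbb Z$. So this is a well-defined homomorphism on $R^*$ extending $E^*$.

For $x>0$, write $x=m+r$ with $m=\lfloor x\rfloor$. Then $2^x>1$ and $2^x\ge E^*(m)\ge m+1>x$. In particular the homomorphism is increasing.

For $y\ge1$, apply (Log) to $\lfloor y\rfloor$. This gives $m$ with $1\le y/E^*(m)<2$, so $y$ is in the image. Hence the homomorphism maps onto the positive elements.

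Now $\exp x=2^{x/\ln2}$ extends $e^r$ on $O$ and satisfies $\exp x>x$. By (Q3), $(R^*,\exp)\models T_{\exp}$. Thus $(R^*,2^x)\equiv(\mathbb R,2^x)$, and $M^*$ is an exponential integer part of it. ∎

## 4. Partial exponentials and Theorem B

Let $R$ be real closed. A *partial exponential* in $R$ is a homomorphism $E:A\to R^{>0}$ on a $\mathbb Q$-subspace $A\subseteq R$ such that

- $E(a)\asymp1$ for finite $a\in A$, and
- $E(a)>a$ for positive infinite $a\in A$.

As in (1), we then have $E(a)>a^n$ for all positive infinite $a\in A$ and all $n$.

Call a pair $(y,z)$ in a real closed extension of $R$ *admissible* if $z>0$, the difference $y-a$ is infinite for every $a\in A$, and for all $a\in A$ and $n\in\mathbb N$,
$$a<y\ \Rightarrow\ z>E(a)(y-a)^n,\qquad a>y\ \Rightarrow\ z<E(a)(a-y)^{-n}.\tag{2}$$
Admissibility is preserved if $z$ is replaced by a positive $z'\asymp z$.

For an admissible pair, $E'(a+qy)=E(a)z^q$ is a partial exponential on $A+\mathbb Qy$, and its domain has no new finite elements. Indeed, a new positive element has the form $q|y-a|$ with $q>0$. By (2) its image exceeds $|y-a|^{nq}$ for every $n$.

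**Lemma 4.1.** *Let $E:A\to R^{>0}$ be a partial exponential.*

*(a) If $y\in R\setminus(A+O)$, then every sufficiently saturated real closed extension contains $z$ with $(y,z)$ admissible.*

*(b) Suppose $A+O=R$, $z\in R^{>0}$, and $z\not\asymp E(a)$ for all $a\in A$. Then every such extension contains $y$ with $(y,z)$ admissible.*

*Proof.* (a) If $a<y<b$ with $a,b\in A$, then $b-a$ is infinite and
$$E(b)/E(a)>(b-a)^{n+m}\ge(y-a)^n(b-y)^m.$$
So every lower bound in (2) is below every upper bound, and all bounds are positive.

(b) Put $A_-=\{a\in A:E(a)<z\}$ and $A_+=A\setminus A_-$. For $a\in A_-$ and $b\in A_+$, the ratio $E(b)/E(a)$ is infinite, so $b-a$ is positive infinite. We can therefore choose $y$ with $A_-+\mathbb N<y<A_+-\mathbb N$.

Fix $a\in A_-$ and $n$. The element $s=z/E(a)$ is infinite. Choose $d\in A$ at finite distance from $s^{1/(n+1)}$. Then $E(d)>d^{n+2}>s$, so $a+d\in A_+$. Hence $(y-a)^n\le d^n<s$, as (2) requires. For $a\in A_+$, argue in the same way with $s=E(a)/z$ and $a-d\in A_-$. ∎

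**Corollary 4.2.** *Let $L\models T_{\rm an}$, and let $E:A\to L^{>0}$ be a partial exponential with $E(r)=e^r$ for $r\in A\cap O$. Then $E$ extends to the exponential of a model of $T_{\exp}$ containing $L$.*

*Proof.* The hypotheses are preserved by three operations: extending $E$ to $A+O$ using $e^r$; adjoining an admissible pair in an elementary extension of $L$; and taking unions of elementary chains.

By Lemma 4.1(a), we can reach $A=L$. Alternating this with Lemma 4.1(b), we can also arrange that every positive element is $\asymp$ to a value of $E$. Then $E$ is increasing and onto, and (Q3) applies. ∎

### Proof of Theorem B

By compactness, we may assume that the given ring $M$ is countable. We need two observations.

First, if $N$ is a $\mathbb Z$-ring and $N'\supseteq N$ is discretely ordered, then $\mathbb QN\cap N'=N$, by division with remainder.

Second, remainders give every $\mathbb Z$-ring a ring homomorphism to $\widehat{\mathbb Z}=\varprojlim\mathbb Z/n\mathbb Z$. Conversely, let $N'$ be a discretely ordered ring with a homomorphism $\rho:N'\to\widehat{\mathbb Z}$. Then $\{b/n:b\in N',\ n\ge1,\ n\mid\rho(b)\}$ is a ring with division with remainder by standard integers. Its finite elements are integers, so it is a $\mathbb Z$-ring. By (Q4), $N'$ embeds in a model of $\mathsf{IOpen}$, which can be taken countable if $N'$ is countable.

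A *stage* is a triple $(N,A,E)$ such that:

- $N\models\mathsf{IOpen}$ is countable, and $R$ denotes the real closure of its fraction field;
- $E$ is a partial exponential in $R$ with domain $A$, where $\mathbb Q\subseteq A\subseteq\mathbb QN$;
- $E(1)=2$ and $E(A\cap N^+)\subseteq N$.

To start, embed $M$ in a countable $N\models\mathsf{IOpen}$. If no $E$ is given, take $A=\mathbb Q$. Otherwise take $A=\mathbb QM$ and extend $E$ by inverses and positive roots. This is a stage, because $A\cap N=M$ and $E(a)\ge E(\lfloor a\rfloor)>a$ for $a\ge0$.

**Step 1: any $y\in N\setminus A$ can be added to the domain.**

Since $\mathbb QN\cap O=\mathbb Q$, we have $y\notin A+O$. Choose any admissible $(y,z)$ in a countable real closed $R_1\supseteq R$. In a further real closed extension, choose $\tau\in(1,2)$ whose standard part is transcendental over the countable field $\operatorname{st}(O\cap R_1)$. For finite sums with rational exponents and $c_q\in R_1$,
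$$\sum c_q\tau^q\asymp\max|c_q|.\tag{3}$$
To see this, divide by the maximum and take standard parts.

Extend $E$ to $E'$ on $A'=A+\mathbb Qy$ by $E'(y)=z\tau$. Put
$$H=A\cap N,\qquad H'=A'\cap N,\qquad N'=\sum_{w\in H',\,w\ge0}N\cdot E'(w).$$
Then $N'$ is a ring. Let $N_q$ be the part of this sum in which $w$ has $y$-coefficient $q$. If $w\le w'$ both have coefficient $q$, then $E'(w')=E(w'-w)E'(w)$ with $E(w'-w)\in N$. So $N_q$ is the directed union of the modules $N\cdot E'(w)$.

Hence $N_0=N$, and for $q\ne0$ all nonzero elements of $N_q\subseteq R_1\tau^q$ are infinite. By (3), $N'=\bigoplus N_q$, and every element of $N'\setminus N$ is infinite. Thus $N'$ is discretely ordered.

We next extend the remainder map $\rho:N\to\widehat{\mathbb Z}$ to $N'$. The ordered groups $H\subseteq H'$ are models of Presburger arithmetic, so $H\preceq H'$. Therefore $H'$ embeds over $H$ in an ultrapower of $H$. Taking ultralimits in the compact ring $\widehat{\mathbb Z}$ extends the monoid homomorphism $\rho\circ E$ on $H^{\ge0}$ to a monoid homomorphism
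$$\chi:(H'^{\,\ge0},+)\to(\widehat{\mathbb Z},\cdot).$$
On $N_q$ put $\rho'(bE'(w))=\rho(b)\chi(w)$. This is well defined: if $bE'(w)=b'E'(w')$ with $w\le w'$, then $b=b'E(w'-w)$, and so $\rho(b)\chi(w)=\rho(b')\chi(w')$. It is additive on each $N_q$ and respects products. It therefore gives a ring homomorphism $N'\to\widehat{\mathbb Z}$.

Embed $N'$ in a countable $N''\models\mathsf{IOpen}$. Since $A'\cap N''=H'$, the triple $(N'',A',E')$ is a stage.

**Step 2: if $A=\mathbb QN$, any $x\in N^{>0}$ can be given a witness for (Log).**

If $x\asymp E(a)$ for some $a\in A$, a witness already lies in $\lfloor a\rfloor+\mathbb Z$.

Otherwise, note that $A+O=R$ by Shepherdson's theorem. Lemma 4.1(b) gives an admissible pair $(y,x)$, and $y-c$ is infinite for all $c\in R$. Factoring over $R$ into linear and quadratic factors shows that every nonconstant polynomial over $N$ has an infinite value at $y$. So $N[y]$ is a discretely ordered polynomial ring, and $\rho$ extends to it by $y\mapsto0$.

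Embed $N[y]$ in a countable $N_1\models\mathsf{IOpen}$. Apply Step 1 to the stage $(N_1,A,E)$ and to $y$, choosing $z=x$. Then $E'(y)=x\tau$, so $E'(y-1)<x<E'(y)$.

**Conclusion.** Unions of countable chains of stages are stages, since $\mathsf{IOpen}$ is a $\forall\exists$ theory. Iterating Step 1 extends any stage to one with $A=\mathbb QN$. Alternating this with Step 2, with the usual bookkeeping, gives such a stage satisfying (Log). It also satisfies (Exp). By Theorem A it is a model of $\mathsf{IOpen}(\exp)$. ∎

## 5. The Taylor inequalities and Theorem C

We first show that certain finite configurations in a model of $T_2$ can be copied into a model of $T_{\exp}$. We then show that unboundedly many sign changes would produce such a configuration contradicting o-minimality.

### A transfer principle

The next lemma is the main step in Ax's theorem [Ax]. We use the following fact [Ro, Proposition 4]. In characteristic zero, suppose $\sum b_j\,du_j/u_j+dw=0$ in the module of differentials $\Omega_{L/k}$, where the $b_j\in k$ are $\mathbb Q$-linearly independent. Then every $u_j$ is algebraic over $k$.

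**Lemma 5.1.** *Let $L=\mathbb R((G))$ with $G$ divisible. Let $x_1,\dots,x_m\in L$ be $\mathbb Q$-linearly independent infinitesimals, and put $y_i=e^{x_i}$. Then there are derivations $D_j$ of $L$ with $D_jy_i/y_i-D_jx_i=\delta_{ij}$.*

*Proof.* It suffices to show that the forms $\omega_i=dy_i/y_i-dx_i$ are linearly independent in $\Omega_{L/\mathbb R}$.

Each homomorphism $\lambda:G\to(\mathbb Q,+)$ gives a derivation $\partial(\sum c_gg)=\sum\lambda(g)c_gg$. These derivations satisfy $\partial y_i=y_i\partial x_i$, and their common field of constants is $\mathbb R$. Each acts on $\Omega_{L/\mathbb R}$ by $\partial(f\,dh)=(\partial f)\,dh+f\,d(\partial h)$, and
$$\partial\omega_i=d(\partial y_i/y_i-\partial x_i)=0.$$

Suppose $\sum c_i\omega_i=0$ is a shortest nontrivial relation, with one coefficient equal to $1$. Applying each $\partial$ shows that all $c_i$ are real. Write $c_i=\sum_jn_{ij}b_j$ with integers $n_{ij}$ and $\mathbb Q$-independent reals $b_j$. By the quoted fact, $u_j=\prod_iy_i^{n_{ij}}$ is algebraic over $\mathbb R$, and hence real. Since $u_j\in1+\mathfrak o$, we get $u_j=1$. So $\sum_in_{ij}x_i=0$ for every $j$, a contradiction. ∎

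**Lemma 5.2.** *Let $F$ be a real closed field of finite transcendence degree over $\mathbb Q$, and let $U\subseteq\mathfrak o$ be a finite-dimensional $\mathbb Q$-space. Let $E:U\to F^{>0}$ be a homomorphism with*
$$E(u)-S_n(u)\preceq u^{n+1}\qquad(u\in U,\ n\text{ odd}).\tag{4}$$
*Then there is an embedding $\iota:F\to\mathbb R((G))$, with $G$ divisible, such that $\iota E(u)=e^{\iota u}$ for all $u\in U$.*

*Proof.* We use induction on the transcendence degree. If $F$ is archimedean, then $U=0$ and $F$ embeds in $\mathbb R$.

Otherwise $F$ has a largest proper convex subring. Let $\mathfrak m$ be its maximal ideal. The value group is archimedean, and the residue field $\bar F$ is real closed of smaller transcendence degree. By (4), $E(U\cap\mathfrak m)\subseteq1+\mathfrak m$. So $E$ induces a homomorphism on the image $\bar U$ of $U$, again satisfying (4). By induction we may assume that $\bar F\subseteq L=\mathbb R((G_0))$ and that the induced map is $e^x$.

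By Kaplansky's embedding theorem [Ka], $F$ embeds in $L'=L((t^{\mathbb R}))$ compatibly with the valuation and the residue map. Here $t$ is infinitesimal relative to $L$. The field $L'$ is a Hahn field over $\mathbb R$ with divisible monomial group, and it is complete for the $t$-adic valuation $v$. We regard $F$ as a subfield of $L'$ and correct this embedding.

Choose a basis $x_1,\dots,x_m$ of a complement of $U\cap\mathfrak m$ in $U$, and put $y_i=E(x_i)$. The residues $\bar x_i$ are $\mathbb Q$-independent, and $\bar y_i=e^{\bar x_i}$. Take derivations $D_j$ for these residues from Lemma 5.1, and extend them coefficientwise to $L'$. For $s\in L'^m$ with all $v(s_j)>0$, put
$$\sigma_s(f)=\sum_{\alpha\in\mathbb N^m}\frac{s^\alpha}{\alpha!}\,D_1^{\alpha_1}\cdots D_m^{\alpha_m}f.$$
The series converges because $v(D_jf)\ge v(f)$. By the Leibniz rule, $\sigma_s$ is a ring homomorphism; this does not require the $D_j$ to commute. It preserves leading terms, so it is an ordered field embedding preserving $v$.

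For $u\in U\cap\mathfrak m$, (4) gives $v\bigl(\sigma_sE(u)-S_n(\sigma_su)\bigr)\ge(n+1)v(u)$. Letting $n\to\infty$ gives $\sigma_sE(u)=e^{\sigma_su}$, for every $s$.

It remains to solve the equations
$$\Phi_i(s):=\log\sigma_s(y_i)-\sigma_s(x_i)=0\qquad(i\le m).$$
Expanding $\log(\sigma_s(y_i)/y_i)$ shows that $\Phi_i$ is a power series in $s$ whose coefficients have $v\ge0$. Its constant term $\log y_i-x_i$ has $v>0$. Its linear coefficients are $D_jy_i/y_i-D_jx_i$, with residues $\delta_{ij}$.

Choose $\gamma>0$ not exceeding the valuation of any entry of $\Phi(0)$ or $\Phi'(0)-I$. The map $s\mapsto s-\Phi(s)$ sends the ball $\{s:\min_jv(s_j)\ge\gamma\}$ into itself, and it raises the valuation of differences by at least $\gamma$. By completeness it has a fixed point $s$. Take $\iota=\sigma_s|_F$. ∎

**Proposition 5.3.** *Let $K\models T_2$, let $S\subseteq K$ be finite, and let $W\subseteq K$ be a finite-dimensional $\mathbb Q$-space with $W\cap O\subseteq\mathfrak o$. Then the ordered field $\mathbb Q(S,W,\exp W)$ has an embedding $\iota$ into a model of $T_{\exp}$ with $\iota(\exp w)=\exp(\iota w)$ for all $w\in W$.*

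*Proof.* For infinitesimal $u$ and odd $n$, we have
$$S_n(u)\le\exp u\le1/S_n(-u),\qquad S_n(u)S_n(-u)-1\preceq u^{n+1}.$$
So $\exp$ satisfies (4). Apply Lemma 5.2 to the real closure of the given field, with $U=W\cap O$. Since $\exp x\ge1+x$ and $\exp(1/2)\le2$, the image of $\exp|_W$ is a partial exponential in $\mathbb R((G))$. Now apply Corollary 4.2. ∎

### Proof of Theorem C(1)

Call a set *tame* if it is a finite union of convex sets. Equivalently, increasing sequences alternating between the set and its complement have bounded length. Tame sets form a Boolean algebra.

A *tower* over $K\models T_2$ is a sequence of functions $g_1,\dots,g_n:K\to K$ such that, for each $j$, either $g_j$ (*first type*) or $\exp g_j$ (*second type*) is a piecewise rational function of
$$x,\ g_1,\ \exp g_1,\ \dots,\ g_{j-1},\ \exp g_{j-1}.$$
The finitely many pieces are given by polynomial sign conditions, and all coefficients lie in $K$. Write $\Gamma(x)=(x,g_1(x),\exp g_1(x),\dots,g_n(x),\exp g_n(x))$.

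By listing subterms, one sees that every open $\mathcal L$-formula is a Boolean combination of conditions $Q(\Gamma(x))>0$, for some tower and polynomials $Q$. Call a tower *good* if all such conditions define tame sets. We must show that all towers are good.

**Claim.** *Suppose that, in every elementary extension of $K$, the sets $\{h>c\}$ are tame for all elements $c$ and all $\mathbb Q$-linear combinations $h$ of the $g_j$. Then the tower is good.*

Suppose that $\varphi(x):=Q(\Gamma(x))>0$ does not define a tame set. By Ramsey's theorem and compactness, some elementary extension contains a $K$-indiscernible sequence of pairs $(a_r,b_r)_{r\in\mathbb Q}$ with
$$a_r<b_r<a_s\quad(r<s),\qquad\varphi(a_r),\qquad\neg\varphi(b_r).$$
For $i\in\mathbb N$, put $z_i=a_i$ if $i$ is even and $z_i=b_i$ if $i$ is odd. Let $W$ be the $\mathbb Q$-span of all $g_j(z_i)-g_j(z_0)$.

We show that $W\cap O\subseteq\mathfrak o$. Let $w\in W$ be finite. Write $w=\sum_{i\le N}h_i(z_i)$, where the $h_i$ are $\mathbb Q$-linear combinations of the $g_j$ with $\sum h_i=0$.

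Fix an even $i$. Replacing $a_i$ by $a_{i+1/2}$ preserves the type of $w$, and hence its standard part. So $h_i(a_i)-h_i(a_{i+1/2})\in\mathfrak o$. By indiscernibility, all the $h_i(a_r)$ are congruent modulo $\mathfrak o$.

For rational $\varepsilon>0$, the set $\{x:|h_i(x)-h_i(a_0)|<\varepsilon\}$ is tame and contains every $a_r$. So it contains some $b_r$. Thus $|h_i(b_r)-h_i(a_r)|<2\varepsilon$ for one $r$, and hence for all $r$. It follows that $h_i$ is constant modulo $\mathfrak o$ on the set of all $a_r$ and $b_r$. For odd $i$, exchange the roles of $a$ and $b$. We conclude that $w\equiv\sum h_i(z_0)=0\pmod{\mathfrak o}$.

Now put $c_j=g_j(z_0)$ and $d_j=\exp c_j$. Consider the system in unknowns $u_j,v_j$ consisting of

- the piecewise rational equations of the tower, with $u_j,v_j$ in place of $g_j,\exp g_j$, and
- the equations $v_j=d_j\exp(u_j-c_j)$.

For given $x$, this system has at most one solution in any exponential field, provided the $d_j$ are positive. Let $\psi(x)$ say that it has a solution with $Q(x,u_1,v_1,\dots,u_n,v_n)>0$. By uniform finiteness in the o-minimal theory $T_{\exp}$, there is $N$ such that $\psi$ cannot alternate along $N+1$ increasing points. This $N$ is independent of the model of $T_{\exp}$ and of the parameters.

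Apply Proposition 5.3 to the span of the $g_j(z_i)-c_j$ with $i\le N$. Include in $S$ all parameters of $\psi$ and all coordinates of $\Gamma(z_0),\dots,\Gamma(z_N)$. Then $\iota\Gamma(z_i)$ gives the unique solution of the image system at $x=\iota z_i$. So $\psi$, with the image parameters, alternates along $\iota z_0<\dots<\iota z_N$. This contradiction proves the Claim.

We finish by induction on $n$, for all models of $T_2$ simultaneously. For $n=0$, pass to the real closure.

If the last step is of the first type, each $h-c$ is piecewise rational in the shorter tower. By induction the hypothesis of the Claim holds, so the tower is good.

Suppose the last step is of the second type. Write $h=qg_n+h'$, where $h'$ involves only earlier $g_j$. If $q=0$, the induction hypothesis applies. Otherwise put $g=(c-h')/q$. Then $h-c$ has the sign of $q(\exp g_n-\exp g)$. This function is piecewise rational in the tower $g_1,\dots,g_{n-1},g$. That tower ends with a step of the first type, so it is good by the previous case. Hence the Claim applies again. ∎

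### Proof of Theorem C(2)

Let $M\models\mathsf{IOpen}(x^y)$. By [K1, Proposition 3.12 and Theorem 4.26], it is an $x^y$-integer part of an exponential field $K$ with $\exp x\ge1+x$.

As in [K3], $K\models T_2$. Indeed, for odd $n$ and $u>-1$ in $\operatorname{Frac}M$, open induction on $m$ gives $(1+u)^m\ge\sum_{i\le n}\binom miu^i$. For $x\in\operatorname{Frac}M$ and $m>|x|$, put $u=x/m$ and use $\exp x\ge(1+x/m)^m$. Letting $m$ grow through $M$ gives $\exp x\ge S_n(x)$. This extends to $K$ by density and continuity.

By part 1, the set $X\subseteq M^+$ defined by an open formula is tame. Suppose $X\neq\emptyset$ and $0\notin X$. Choose $b$ in its first convex component, so that $X\cap[0,b]$ is convex. Induction for the open formula "$x\le b$ and $x\notin X$" yields $m<b$ with $m\notin X$ and $m+1\in X$. Then $m+1=\min X$. The converse implication is standard. ∎

### Proof of Theorem C(3)

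Let $M$ be an $x^y$-integer part of $K\models T_2+\mathsf{IVT}$. Consider a term in $+,\cdot,x^y$ with parameters in $M^+$. By induction on the term, on $[1,\infty)$ it is either identically $0$ or everywhere at least $1$. In both cases it is given there by an expression to which $\mathsf{IVT}$ applies.

For two such terms $s,t$, put $f=s-t-\frac12$. On $M^{>0}$ the function $f$ has no zero, and $s\le t$ iff $f<0$. By part 1, the zeros of $f$ in $[1,\infty)$ form finitely many convex sets, none of which meets $M$. Choose a point in each. By $\mathsf{IVT}$, any two elements of $M^{>0}$ at which $f$ has opposite signs are separated by a chosen point.

So $s\le t$ defines in $M^+$ the trace of a finite union of points and intervals with endpoints in $K\cup\{\pm\infty\}$. The same then holds for every open formula. Taking floors of the endpoints gives the least number principle. ∎

**Lemma 5.4.** *Every model of $\mathsf{KTB}$ satisfies $T_2+\mathsf{IVT}$ after $\exp x$ is replaced by $\exp(x/c)$ for a suitable $c>0$. This replacement does not change $x^y$.*

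*Proof.* Nonempty existentially definable sets have suprema when bounded above and infima when bounded below. The order isomorphisms $\exp$ and $\log$ are continuous. So the usual supremum arguments prove $\mathsf{IVT}$, and show that a term with positive derivative on an interval is increasing there.

By the AM–GM inequality, $\exp$ is midpoint convex. Between the endpoints of a chord, the set where $\exp$ exceeds the chord is a finite union of open intervals. Midpoint convexity applied to the endpoints of a maximal such interval shows that this set is empty. So $\exp$ is convex.

Therefore $c=\inf_{x>0}(\exp x-1)/x$ exists, $c\ge1-\exp(-1)>0$, and $\exp'=c\exp$. After rescaling, $\exp'=\exp$. The derivative of $\exp(-x)S_n(x)$ is then $-\exp(-x)x^n/n!$. For odd $n$, this function thus has maximum value $1$, attained at $0$. ∎

## 6. Series fields and Theorem D

### The construction

We use a version of the exponential closure construction for series fields; see [DMM2] and [Ku].

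Fix an ordered field $k$. Suppose that each divisible ordered group $G$ is assigned a subfield $F(G)\subseteq k((G))$, compatibly with embeddings of groups. Suppose also that $F(G)$ contains $G$ and is closed under $f\mapsto f_{>1}$. Put $P(G)=\{f_{>1}:f\in F(G)\}$.

Let $G_0$ consist of the finite products $\prod\ell_i^{q_i}$ with $q_i\in\mathbb Q$. Such a product is $>1$ when its first nonzero exponent is positive. Define an ordered group embedding
$$\log:G_0\to P(G_0),\qquad \log\prod\ell_i^{q_i}=\sum q_i\ell_{i+1}.$$
Given $\log:G_n\to P(G_n)$, let $G_{n+1}=\{\mathbf e(p):p\in P(G_n)\}$ be a multiplicative copy of $P(G_n)$. Identify $g\in G_n$ with $\mathbf e(\log g)$, and extend $\log$ by $\log\mathbf e(p)=p$.

Let $K,G,P$ be the unions of the $F(G_n)$, the $G_n$ and the $P(G_n)$. Then $\mathbf e:P\to G$ is an ordered group isomorphism, and
$$\text{for }g\in G^{>1},\text{ the leading monomial of }\log g\text{ is less than }g.\tag{5}$$
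This is clear in $G_0$. For $g=\mathbf e(p)\in G_{n+1}^{>1}$, let $h\in G_n^{>1}$ be the leading monomial of $p$. By induction $\log h<p$, so $h<g$.

If $k\subseteq\mathbb R$, then $K=P\oplus O$, and $M=P\oplus\mathbb Z$ is an integer part of $K$. The next lemma follows the argument of [K1, §5].

**Lemma 6.1.** *Suppose $k\subseteq\mathbb R$, and $K$ is an exponential field under $\exp(p+r)=\mathbf e(p)e^r$ for $p\in P$ and $r\in O$, where $e^r$ is computed in $\mathbb R((G))$. Then $M$ is an $x^y$-integer part.*

*Proof.* It suffices to consider $a^b$ with $a,b\in M^+$, $a\ge2$ and $b$ infinite. Let $H$ be the group generated by the supports of $a$ and $b$. Every element of $H$ exceeds $(ab)^{-n}$ for some $n$.

Write $a=ch(1+\varepsilon)$, where $ch$ is the leading term. Then $b\log h\in P$, and $b\log c+b\log(1+\varepsilon)$ is supported in $H$. So the infinitesimal part of $b\log a$ is supported in $H$. It follows that $a^b$ is supported in $gH$, where $g$ is its leading monomial.

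By (5), $(\log b)/b$ is infinitesimal. So $a^b>(ab)^n$ for every $n$. Hence $gH>1$ and $a^b\in P$. ∎

### An effective choice of $F$

Let $T$ be the theory of real closed fields or $T_e$. Let $F(G)$ be the $T$-definable closure of $G$ in $\mathbb R((G))$. It is a model of $T$. By (Q2), $F(H)\preceq F(G)$ for divisible $H\subseteq G$. Write $h\ll g$ if $h^n<g$ for all $n\in\mathbb Z$.

We use the valuation inequality [DL; D, §5], which applies because both theories are polynomially bounded with rational exponents. Let $F\models T$ have finite rank, meaning finite dimension for definable closure, and let $V$ be a convex subring with valuation $v$. The residue field $\bar F$ is naturally a model of $T$. The residue map is elementary on every elementary substructure contained in $V$, and
$$\operatorname{rk}F\ge\operatorname{rk}\bar F+\dim_{\mathbb Q}v(F^\times).$$
For real closed fields, this is the classical inequality for transcendence degrees.

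**Lemma 6.2.** *For $f\in F(G)$, the constant term of $f$ lies in $F(\{1\})$. Moreover $f_{>1}$ is a finite sum of products $cg$, where $g\in G^{>1}$ and $c$ is $T$-definable from monomials $h\ll g$. Conversely, every such product is supported in $G^{>1}$.*

*Proof.* The converse holds because $c$ is supported in the divisible group $\{h:h\ll g\}$.

For the rest, we may assume that $G$ has finite dimension over $\mathbb Q$, and we use induction on this dimension. The case $G=\{1\}$ is trivial. Otherwise write $G=H\times H_1$, where $H$ is the largest proper convex subgroup and $H_1$ is archimedean. Then $\mathbb R((G))=\mathbb R((H))((H_1))$.

Let $\Lambda$ consist of the series over $\mathbb R((H))$ having only finitely many terms above each element of $H_1$. It is a complete field for a rank one valuation, with real closed residue field and divisible value group. So it is real closed. By Taylor expansion it is closed under restricted analytic functions. Hence $F(G)\subseteq\Lambda$, by (Q2).

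Multiplicatively independent monomials are independent for definable closure, since $F(H')\subseteq\mathbb R((H'))$ for every divisible $H'$. So $\operatorname{rk}F(G)=\dim G$ and $\operatorname{rk}F(H)=\dim H$. By the valuation inequality, the residue field of $F(G)$ for the rank one valuation is $F(H)$. Thus leading coefficients of elements of $F(G)$ lie in $F(H)$.

Subtracting leading terms finitely often, we obtain $f=\sum c_ih_i+c_0+f'$. Here $h_i\in H_1^{>1}$, all $c_i$ and $c_0$ lie in $F(H)$, and $f'$ involves only monomials of $H_1^{<1}$. Apply the induction hypothesis to $c_0$. ∎

In particular $F(G)$ is closed under $f\mapsto f_{>1}$, so the construction applies with $k=\mathbb R$.

**Lemma 6.3.** *If $T$ is decidable, then the resulting $K\models T$ has a computable presentation in which $P$ is computably enumerable and $\mathbf e$ is computable.*

*Proof.* Suppose $G$ is a computable divisible ordered group with $\ll$ decidable. Add to $T$ positive constants for the elements of $G$, their multiplication table, and the axioms $g>n$ for $g\in G^{>1}$ and $n\in\mathbb N$.

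This theory is complete. Indeed, let $H\subseteq G$ be divisible of finite dimension, and let $g\notin H$. Every nonzero element of $F(H)$ is $\asymp$ to an element of $H$. So the axioms determine the cut of $g$ over $F(H)$, and by o-minimality they determine its type. Induction on dimension gives completeness.

The theory is therefore decidable, uniformly in $G$. Naming elements by defining formulas gives a computable presentation of $F(G)$. Computable embeddings of groups induce computable embeddings of these fields.

By Lemma 6.2, $P(G)$ is computably enumerable. The leading monomial of $f\ne0$ is found by searching for $g$ and $n$ with $g/n<|f|<ng$. So the multiplicative copy of $P(G)$ is again a computable group with $\ll$ decidable.

Starting from $G_0$, all stages and embeddings of the construction are thus uniformly computable. So is their direct limit. ∎

### Proof of Theorem D(1)

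Let $T$ be the theory of real closed fields. On $M=P\oplus\mathbb Z$ put $E(p+n)=2^n\mathbf e(p)$. This maps $M^+$ into $M^+$, and it satisfies (Exp) by (5). Every $x\in M^{>0}$ is $\asymp$ to some $\mathbf e(p)$, so (Log) holds. By Theorem A, $(M,E)\models\mathsf{IOpen}(\exp)$.

The set $M^+$ is computably enumerable, and the decomposition $p+n$ can be found by search. So $(M^+,+,\cdot,\le,E)$ has a computable presentation. It is nonstandard because $\ell_0\in M$.

Suppose that $M$ is an integer part of an exponential field $R$. Each finite $x\in R$ is infinitely close to $\lfloor x\ell_0\rfloor/\ell_0\in\operatorname{Frac}M$. By Lemma 6.2, $\operatorname{st}x$ is algebraic. Rescale so that $\exp(1)=2$. By monotonicity, the solution of $\exp x=3$ has standard part $\log_23$. This number is transcendental by the Gelfond–Schneider theorem, a contradiction. ∎

### Proof of Theorem D(2)

Macintyre and Wilkie [MW] proved unconditionally that $T_{\exp}$ is axiomatized by a recursive set together with its existential sentences. They also proved that Schanuel's conjecture implies that it is decidable.

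Suppose $T_{\exp}$ is decidable, and take $T=T_e$. Define $\exp(p+r)=\mathbf e(p)e^r$ on $K=P\oplus O$. By (5) and (Q3), $K\models T_{\exp}$. By Lemma 6.3, $\exp$ is computable, and so is $\log$, by search. By Lemma 6.1, $M$ is a computable nonstandard $x^y$-integer part. It satisfies $\mathsf{IOpen}(x^y)$ by Theorem C(3).

Conversely, let $M$ be a computable $x^y$-integer part of $K\models T_{\exp}$, and fix an infinite $m\in M^+$. Every existential sentence is effectively equivalent to one of the form $\exists\bar x\,Q(\bar x,e^{\bar x})=0$, with $Q$ an integer polynomial. We claim that this sentence is true iff there are $B\in\mathbb N$ and $a_i\in M$ such that, with $x_i=a_i/m$,
$$|x_i|\le B\ \text{ for all }i,\qquad\bigl|Q\bigl(\bar x,((1+x_i/m)^m)_i\bigr)\bigr|\le B/m.$$
For finite $x$ we have $(1+x/m)^m-\exp x\preceq1/m$. So the standard parts of such $x_i$ give a real zero. In the other direction, a real zero transfers to a finite zero in $K$, and we round its coordinates to multiples of $1/m$.

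The existence of $B$ and the $a_i$ is a computably enumerable condition. Hence the complete theory $T_{\exp}$ is computably axiomatizable, and so decidable. ∎

## 7. Proof of Theorem E

We build a field of reals that is closed under solving equations in one variable but misses the solution of a system in four variables. We then take series over that field.

For a real $4\times4$ matrix $A$ with all $|a_{ij}|<1/100$, the map $x\mapsto Ae^x$ is a contraction of $[-1,1]^4$ in the maximum norm. Here $e^x$ is taken coordinatewise. Its unique fixed point $\alpha(A)$ is analytic in $A$.

**Lemma 7.1.** *There are a subfield $k\subseteq\mathbb R$, closed under $\exp$ and $\log$, and such a matrix $A$ over $k$, with these properties:*

*(i) an open $\mathcal L$-formula over $k$ that holds at some $r\in\mathbb R\setminus k$ holds in a neighbourhood of $r$;*

*(ii) $\alpha(A)\notin k^4$.*

*Proof.* We quote [Ki, Theorems 1.1 and 1.2, Remark 3.4]. Exponential algebraic closure $\operatorname{ecl}$ is a pregeometry on $\mathbb R$, and countable sets have countable closures. The field $C=\operatorname{ecl}(\emptyset)$ is closed under $\exp$, and for every real tuple $\bar x$,
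$$\operatorname{td}(\bar x,e^{\bar x}/C)-\dim_{\mathbb Q}(\bar x/C)\ge\dim_{\operatorname{ecl}}(\bar x/C).\tag{6}$$

**Choice of $A$.** For nonzero $u\in\mathbb Q^4$, the function $u\cdot\alpha(A)$ is not affine. Indeed, on diagonal matrices $\alpha_i=a_{ii}+a_{ii}^2+\cdots$. So the countably many analytic functions
$$u\cdot\alpha(A)-c-\sum q_{ij}a_{ij}\qquad(u\ne0,\ c\in C,\ q_{ij}\in\mathbb Q)$$
are not identically zero. Choose the entries of $A$ one at a time, each outside a countable set, so that they are $\operatorname{ecl}$-independent and none of these functions vanishes at $A$. The coordinates of $\alpha=\alpha(A)$ are then $\mathbb Q$-independent over $X_0=C+\sum\mathbb Qa_{ij}$.

For $\mathbb Q$-spaces $X\subseteq\mathbb R$ containing $X_0$ with finite codimension, put
$$\delta(X)=\operatorname{td}\bigl(\mathbb Q(X,e^X)/\mathbb Q(X_0,e^{X_0})\bigr)-\dim(X/X_0).$$
The left side of (6) is at least $16$ for a basis of $X$ over $C$, and at most $16$ for a basis of $X_0$ over $C$. Hence $\delta(X)\ge0$. Directly from the definition,
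$$\delta(X+Y)+\delta(X\cap Y)\le\delta(X)+\delta(Y),\tag{7}$$
$$\delta(X+\mathbb Qb)\le\delta(X)\quad\text{if $b$ or $e^b$ lies in }\mathbb Q(X,e^X).\tag{8}$$

**Choice of $k$.** Call $X$ *thin* if $\delta(X)=0$ and there is a chain $X_0\subseteq X_1\subseteq\dots\subseteq X_m=X$ with steps of dimension at most $1$ and all $\delta(X_i)\le1$. Let $k$ be the union of the thin spaces.

If $X$ and $X'$ are thin, then $\delta(X+X'_i)\le\delta(X'_i)$ by (7), so $X+X'$ is thin. By (8), $k$ is a field closed under $\exp$ and $\log$. It contains $X_0$.

**Proof of (ii).** Put $W=X_0+\sum\mathbb Q\alpha_i$ and $y=e^\alpha$. Since $\alpha=Ay$, we have $\delta(W)\le0$. So $\delta(W)=0$, and the $y_i$ are algebraically independent over $\mathbb Q(X_0,e^{X_0})$.

Let $Y=X_0+\mathbb Q\,u\alpha+\mathbb Q\,u'\alpha$, where $u,u'\in\mathbb Z^4$ are independent row vectors. The four rational functions $uAy,\ u'Ay,\ y^u,\ y^{u'}$ of $y$ have Jacobian rows $uA,u'A,u,u'$ at $(1,1,1,1)$. The determinant is a nonzero polynomial over $\mathbb Q$ in the entries of $A$, since some matrix sends $u,u'$ to a basis of a complementary plane. The entries are algebraically independent, so the determinant is nonzero. The four elements are therefore algebraically independent, and $\delta(Y)=2$.

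If $\alpha\in k^4$, then $W$ lies in a thin space. For some member $X_i$ of its chain, $W\cap X_i$ has dimension $2$ over $X_0$. Then (7) gives
$$2=\delta(W\cap X_i)\le\delta(W)+\delta(X_i)\le1,$$
a contradiction.

**Proof of (i).** Fix a thin $X$ containing the parameters. Consider real analytic germs $g_0=x,g_1,\dots,g_n$ at $r$. Let $F_j$ be the field of germs generated over $\mathbb Q(X,e^X)$ by the $g_i$ and $e^{qg_i}$, for $i\le j$ and $q\in\mathbb Q$. Assume that for each $j\ge1$, either $g_j$ or $e^{g_j}$ lies in $F_{j-1}$. Put $Y_j=X+\sum_{i\le j}\mathbb Qg_i(r)$.

We show by induction that $\delta(Y_j)=1$ and that evaluation at $r$ is an isomorphism $F_j\to\mathbb Q(Y_j,e^{Y_j})$. We have $\delta(Y_j)\le1$, directly for $j=0$ and by (8) afterwards. If $\delta(Y_j)=0$, then $Y_j$ would be thin and $r\in k$. So $\delta(Y_j)=1$.

For the isomorphism, it suffices that germs and values have the same transcendence degree over $\mathbb Q(X,e^X)$. This is because a surjection of domains of equal finite transcendence degree is injective. For $j=0$, both degrees are $2$. For $j\ge1$ there are two cases.

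- If $g_j(r)\notin Y_{j-1}$, the degree of the values rises by $1$, and that of the germs rises by at most $1$.
- Otherwise $g_j(r)=h(r)$ for some $h\in X+\sum_{i<j}\mathbb Qg_i$. One of $g_j-h$ and $e^{g_j}-e^h$ lies in $F_{j-1}$ and vanishes at $r$. So $g_j=h$ and $F_j=F_{j-1}$.

This completes the induction. In particular, a germ in $F_j$ that vanishes at $r$ vanishes near $r$. Taking the subterms of the formula in order, we see that each agrees near $r$ with a germ in such a field. So each has constant sign near $r$. ∎

### The series field

For any exponential field $k'$, let $\mathbb T(k')$ be the field of §6 built from $F(G)=k'((G))$. Write its elements as $p+c+\varepsilon$, with $p\in P$, $c\in k'$, and $\varepsilon$ supported below $1$. Then
$$\exp(p+c+\varepsilon)=\mathbf e(p)\exp(c)\sum\varepsilon^n/n!$$
makes it an exponential field. The construction is functorial for embeddings of exponential fields.

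By (Q2), (Q3) and (5), $\mathbb T(\mathbb R)\models T_{\exp}$. Let $\mathbb R^*\subseteq\mathbb R((G^*))$ be a separate copy of $\mathbb T(\mathbb R)$, used as a coefficient field. For divisible $G$, the field $\mathbb R^*((G))$ is a real closed subfield of the Hahn field $\mathbb R((G^*))((G))$. By Taylor expansion it is closed under restricted analytic functions. So the same three facts give $\mathbb T(\mathbb R^*)\models T_{\exp}$. By (Q1), $\mathbb T(\mathbb R)\preceq\mathbb T(\mathbb R^*)$.

Take $k$ from Lemma 7.1, and put $K=\mathbb T(k)\subseteq\mathbb T(\mathbb R)$. Clearly $K\models T_2$.

**Lemma 7.2.** $K\models\mathsf{IVT}$.

*Proof.* Say that an open $\mathcal L$-formula over $K$ *jumps* at $\xi\in\mathbb T(\mathbb R)\setminus K$ if two conditions hold:

- the cut of $\xi$ in $K$ has no endpoint;
- for some $a<\xi<b$ in $K$, the formula has one truth value on $K\cap[a,\xi)$ and the other on $K\cap(\xi,b]$.

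Suppose $\mathsf{IVT}$ fails for $f$. By Theorem C(1), $f$ has opposite signs on two adjacent convex sets $B<B'$ of $K$. By continuity, the cut between them has no endpoint. In $\mathbb T(\mathbb R)$, the set $\{f>0\}$ has finitely many boundary points, and each interval from $B$ to $B'$ contains one. So some boundary point lies in all these intervals, and the formula $f>0$ jumps there. We show that no jump exists.

If some formula jumps at $\xi$, then some formula jumps at $a+b\xi$, for $a,b\in K$ with $b\neq0$, and some formula jumps at $\log|\xi|$. We claim that these operations carry $\xi$ to a finite element with standard part outside $k$.

Write $G_n(k)$ and $G_n(\mathbb R)$ for the monomial groups of the two constructions. We prove the claim by induction on $n$ for all $\xi=w+w'$ such that
$$w\in\mathbb R((G_n(\mathbb R)))\setminus k((G_n(k)))$$
and $w'/g$ is infinitesimal for every $g$ in the support of $w$. Let $cg$ be the largest term of $w$ with $c\notin k$ or $g\notin G_n(k)$. The sum $a$ of the larger terms lies in $K$, and $\operatorname{st}((\xi-a)/g)=c$. If $g\in G_n(k)$, we are done. Otherwise $n>0$ and $g=\mathbf e(p)$ with $p\notin k((G_{n-1}(k)))$. Then $\log|\xi-a|\in p+O$, and the induction hypothesis applies.

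So we may assume that $\varphi$ jumps at a point with standard part $r\notin k$. Then $\varphi$ has opposite truth values on the rationals just below $r$ and those just above $r$.

Let $\eta>0$ be an infinitesimal of the coefficient field $\mathbb R^*$. In $\mathbb T(\mathbb R^*)$, it exceeds every infinitesimal of $\mathbb T(\mathbb R)$. By elementarity, the finitely many boundary points of $\varphi$ lie in $\mathbb T(\mathbb R)$. So none of them separates $r-\eta$ from the rationals just below $r$, and similarly for $r+\eta$. Hence $\varphi$ has opposite truth values at $r-\eta$ and $r+\eta$.

On the other hand, Lemma 7.1(i) shows that $r-\eta$ and $r+\eta$ satisfy the same open formulas over $k$. So the $\mathcal L$-substructures $k_-,k_+\subseteq\mathbb R^*$ that they generate over $k$ are isomorphic over $k$, with $r-\eta\mapsto r+\eta$. This extends to an isomorphism $\mathbb T(k_-)\to\mathbb T(k_+)$ over $K$. It preserves $\varphi$, a contradiction. ∎

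### The separating sentence

By Lemma 6.1, $M=P\oplus\mathbb Z$ is an $x^y$-integer part of $K$. After clearing denominators, the following is a first-order sentence $\sigma$ of arithmetic with $x^y$.

> For every $4\times4$ matrix $B$ of fractions with $|b_{ij}|<1/100$ and every integer $m\ge2$, there is a vector of fractions $x\in[-1,1]^4$ with $\bigl\|x-B\,((1+x_j/m)^m)_j\bigr\|_\infty\le1/m$.

The sentence fails in $M$. Take $m$ infinite and $B=A$, whose entries lie in $k\subseteq\operatorname{Frac}M$. The standard part of a witness would be a fixed point of $x\mapsto Ae^x$ in $k^4$. This contradicts Lemma 7.1(ii).

The sentence holds in every $x^y$-integer part of a model of $\mathsf{KTB}$. By Lemma 5.4, we may assume $T_2$. Then $\exp$ is bounded by $3$ and is $3$-Lipschitz on $[-1,1]$. So $x\mapsto B\exp x$ maps the cube into itself with Lipschitz constant at most $1/8$.

By $\mathsf{KTB}$, the infimum $\mu$ of $\|x-B\exp x\|_\infty$ over the cube exists. Applying the map to $x$ shows $\mu\le\mu/8$, so $\mu=0$. By density, there is a vector of fractions $x$ in the cube with $\|x-B\exp x\|_\infty<1/(2m)$.

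Finally, for $|t|\le1$, the inequality $\exp s\ge1+s$ and Bernoulli's inequality [K1, Lemma 3.10] give
$$1\ge(1+t/m)^m\exp(-t)\ge(1-t^2/m^2)^m\ge1-1/m.$$
So $|\exp t-(1+t/m)^m|\le3/m$. Replacing $\exp x_j$ by $(1+x_j/m)^m$ thus adds an error of at most $12/(100m)$, and $x$ witnesses $\sigma$. ∎
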